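\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\newtheorem{propintro}[thmintro]{Proposition}
\theoremstyle{remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Hy}{\mathbb H}
\newcommand{\Qh}{\widehat{\mathbb Q}}
\newcommand{\Rh}{\widehat{\mathbb R}}
\newcommand{\Ch}{\widehat{\mathbb C}}
\newcommand{\M}{\mathcal M}
\newcommand{\ssm}{\smallsetminus}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

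\title[Quasiconformal homogeneity in measure]{Quasiconformal homogeneity of
hyperbolic surfaces:\\ no gap in measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $K>1$ we construct a Schottky domain, regularly covering a closed
surface of genus two, whose $K$-quasiconformal self-maps are transitive on an
invariant open set of nearly full area. We also show that this cannot happen for
regular covers of closed hyperbolic manifolds of dimension at least three, other
than hyperbolic space. This decides the measure-theoretic form of the gap problem
for quasiconformal homogeneity in every dimension. The pointwise form of the
problem for surfaces remains open.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about hyperbolic manifolds that are close to being homogeneous. A
hyperbolic manifold is \emph{$K$-quasiconformally homogeneous} if any point can
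be sent to any other by a $K$-quasiconformal self-homeomorphism. The notion was
introduced for domains by Gehring and Palka \cite{GP}, and for hyperbolic
manifolds by Bonfert-Taylor, Canary, Martin and Taylor \cite{BCMT}. In dimension
$n\ge3$ it is well understood. The manifolds that are homogeneous for some $K$
are exactly the regular covers of closed orbifolds, and there is a \emph{gap}:
except for $\Hy^n$, they all require $K\ge K_n$, where $K_n>1$ depends only on
$n$ \cite{BCMT}.

Whether there is a gap for surfaces is the first open problem in the survey
\cite{BCT}. Here we consider the version of this problem in which a set of small
area may be discarded, and we show that its answer is negative.

To explain why this version is natural, we review the known lower bounds for
surfaces. The proof in higher dimensions starts from the fact that every
quasiconformal self-map is homotopic to an isometry, which is false for surfaces.
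If one allows only maps homotopic to isometries, there is a gap by work of
Bonfert-Taylor, Bridgeman, Canary and Taylor \cite{BBCT}, and Bonfert-Taylor,
Martin, Reid and Taylor \cite{BMRT} found the sharp constant $1.36138\ldots$ For
closed surfaces, Greenfield \cite{Gr} and Vlamis \cite{Vl} proved a gap for maps
in the Torelli group, and Vlamis treated several other subgroups of the mapping
class group. With no restriction on the maps, a gap is known for closed surfaces
having an automorphism with many fixed points \cite{BBCT}. It is also known for
planar surfaces, by a theorem of Kwakkel and Markovic \cite{KM}; the case of maps
that extend to the sphere was obtained earlier in \cite{BCMTW}.

One way to look for a general proof, suggested by Vlamis for closed surfaces
\cite[Section~4]{Vl}, is to count. When $K$ is close to $1$, the
$K$-quasiconformal maps in one homotopy class move a given point only within a
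small disk. So if there are few such classes per unit area, the point can reach
only a small proportion of the surface. An argument of this kind gives more than
a gap, and it leads to the following definition.

Let $X$ be a regular cover of a closed hyperbolic manifold $S$, and let
$0<\kappa\le1$. We say that $X$ is \emph{$K$-homogeneous on a set of density
$\kappa$} if there is an open set $U\subset S$ with
$\vol(U)\ge\kappa\vol(S)$ such that, for any two points $x,y\in X$ lying over
$U$, some $K$-quasiconformal homeomorphism $X\to X$ sends $x$ to $y$. The maps
are required to be $K$-quasiconformal on all of $X$. Only the choice of $x$ and
$y$ is restricted.

\begin{thmintro}\label{thm:main}
For every $K>1$ and every $0<\kappa<1$ there is a Fuchsian Schottky group $F$ of
rank two, with limit set $\Lambda$, such that the cover
$\Ch\ssm\Lambda\to(\Ch\ssm\Lambda)/F$ is $K$-homogeneous on a set of density
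$\kappa$. The maps can be chosen to be $K$-quasiconformal homeomorphisms of $\Ch$
preserving $\Lambda$.
\end{thmintro}

In higher dimensions, the argument of \cite{BCMT} gives the opposite conclusion,
even for sets of small density.

\begin{propintro}\label{prop:higher}
For every $n\ge3$ and every $\kappa>0$ there is $K>1$ such that no regular cover
$X\ne\Hy^n$ of a closed hyperbolic $n$-manifold is $K$-homogeneous on a set of
density $\kappa$.
\end{propintro}

Theorem \ref{thm:main} does not settle the original, pointwise, question of
\cite{BCT}. Our examples are planar, so by the theorem of Kwakkel and Markovic
the exceptional set cannot be empty when $K$ is close to $1$. What the examples
show is that the gaps of \cite{KM} and \cite{BCMTW} disappear once an arbitrarily
small proportion of the area is ignored. They also show that a gap for all
hyperbolic surfaces, if there is one, cannot be proved by bounding away from $1$
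the proportion of the surface that a point can reach.

\subsection*{Strategy of proof}

For $Y>1$, let $W_Y$ be the upper half-plane $\Hy$ with the horoball
$\{\im z>Y\}$ and all its $\PSL_2(\Z)$-translates removed. Our surface is the
double of $W_Y$ along its boundary, for large $Y$. Most of its area lies far
below the removed horoballs. We therefore need many almost conformal maps of
$W_Y$, and it is enough to control where they send points of moderate height.

M\"obius maps with rational coefficients are natural candidates, as they are dense
in $\PSL_2(\R)$ and permute the centers of the horoballs. However, they change the
sizes of the horoballs. For instance, $z\mapsto2z$ sends $\{\im z>Y\}$ to
$\{\im z>2Y\}$, and undoing this by a vertical compression costs dilatation about
$2$, however large $Y$ is. The main step is to show that the sizes can be
corrected at almost no cost if the boundary values are allowed to change as well.

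\begin{thmintro}\label{thm:flex}
There is a constant $C_0$ with the following property. Let $1<K\le2$, and let $P$
be an integer that is sufficiently large in terms of $K$. Let $c$ be a M\"obius
map given by an integer matrix with determinant between $1$ and $P$. Then there
is a $K$-quasiconformal homeomorphism $f$ of $\Hy$ such that
\begin{enumerate}
\item $f=c$ on the hyperbolic disk of radius $\log P$ about $i$, and
\item $f(W_Y)=W_Y$ for every $Y\ge P^{C_0/\log K}$.
\end{enumerate}
\end{thmintro}

We correct one horoball at a time. In coordinates where the horoball and its
image are centered at $\infty$, the map $c$ is affine. We replace its boundary
values by a piecewise affine map whose slope moves to $1$ in small steps as
$|x|\to\infty$. This alters the map at infinitely many other rational points, and
the danger is that the later corrections become larger and larger. We prevent this
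by using only affine maps given by integer matrices of determinant at most $P$.
Then every later horoball presents a problem of the same kind, with the same
constants. A single correction is described in Section \ref{sec:one}, and the
corrections are assembled in Section \ref{sec:all}. In Section \ref{sec:main} we
deduce a quantitative form of Theorem \ref{thm:main}, namely Theorem
\ref{thm:quant}, and we prove Proposition \ref{prop:higher}.

\subsection*{Connection to rigidity of horoball packings}

Schwartz \cite{Sch} proved that, for a non-uniform lattice acting on $\Hy^n$ with
$n\ge3$, every quasi-isometry of the complement of an invariant horoball packing
is at bounded distance from an element of the commensurator. It is well known
that this fails for $n=2$. Theorem \ref{thm:flex} uses that failure while keeping
the dilatation close to $1$. Its ingredients have classical origins: the maps are
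built from smoothed versions of Thurston's elementary earthquakes \cite{Th}, and
at each finite stage their boundary values are piecewise projective, as in
Thurston's model of Thompson's group $T$ (see \cite{CFP}).

Our induction moves outward from a base point, and it gives no reason for the
resulting maps to descend to a closed surface. So we do not know the answer to
the following.

\begin{question}
Given $K>1$ and $\kappa<1$, is there a closed hyperbolic surface that is
$K$-homogeneous on a set of density $\kappa$?
\end{question}

\section{Background}

\subsection*{Standing assumptions}

Manifolds are connected and orientable, hyperbolic metrics are complete of
curvature $-1$, and quasiconformal maps preserve orientation. We write $z=x+iy$
for a point of $\Hy$ and $d$ for hyperbolic distance. We set
$\Qh=\Q\cup\{\infty\}$ and $\Rh=\R\cup\{\infty\}$. Fractions $p/q$ denoting points
of $\Q$ are in lowest terms, with $q\ge1$.

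We use the following standard facts (see \cite{LV}). A $K$-quasiconformal
homeomorphism of $\Hy$ extends by reflection to a $K$-quasiconformal homeomorphism
of $\Ch$. A locally uniform limit of $K$-quasiconformal homeomorphisms of $\Hy$
that all agree at one point is again a $K$-quasiconformal homeomorphism of $\Hy$.
A nonconstant $K$-quasiregular map $\C\to\C$ is a $K$-quasiconformal
homeomorphism of $\C$ followed by an entire function. Finally, a
$K$-quasiconformal homeomorphism $f$ of $\Hy$ satisfies
\begin{equation}\label{eq:qi}
d(f(z),f(z'))\le K\bigl(d(z,z')+\log4\bigr);
\end{equation}
see \cite[Theorem 11.2]{Vu}.

\subsection{Horoballs}

Let $G=\PSL_2(\Z)$. A \emph{chart} at $\xi\in\Qh$ is an element $\gamma\in G$ with
$\gamma(\xi)=\infty$. It is unique up to post-composition with an integer
translation. If $\xi=p/q$, then the bottom row of $\gamma$ is $\pm(q,-p)$, so
\begin{equation}\label{eq:chart}
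\im\gamma(z)=\frac{\im z}{q^2|z-\xi|^2}
\qquad\text{and}\qquad
|z-\xi|\cdot|\gamma(z)-\gamma(\infty)|=\frac1{q^2}.
\end{equation}
For $Y\ge1$, set $B_Y(\xi):=\gamma^{-1}\{\im z>Y\}$. The horoball $B_Y(p/q)$ is a
Euclidean disk of diameter $1/(q^2Y)$. The horoballs $B_Y(\xi)$, $\xi\in\Qh$, are
pairwise disjoint, and so are their closures if $Y>1$. We define
\[
W_Y:=\Hy\ssm\bigcup_{\xi\in\Qh}B_Y(\xi).
\]
This set is invariant under $G$ and under $z\mapsto-\bar z$. Every $G$-orbit in
$\Hy$ contains a point with $y\ge\sqrt3/2$. Hence every point of $\Hy$ is at
distance less than $\log(2Y)$ from $\Hy\ssm W_Y$.

For an integer $P\ge1$, let $\M_P$ be the set of M\"obius maps given by integer
matrices with determinant between $1$ and $P$. Its elements preserve $\Hy$ and
$\Qh$, and $G\,\M_P\,G=\M_P$. The elements of $\M_P$ fixing $\infty$ are the maps
\begin{equation}\label{eq:affine}
z\longmapsto\frac{az+b}{e},\qquad a,b,e\in\Z,\quad a,e\ge1,\quad ae\le P.
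\end{equation}
Their slopes lie in $[1/P,P]$. Two such maps with different slopes agree at
exactly one real point, namely $(b'e-be')/(ae'-a'e)$. This point is rational, with
denominator at most $P^2$.

\subsection{Shears}

Let $\lambda$ be a geodesic of $\Hy$, with one of its sides declared positive. Let
$g_-,g_+\in\PSL_2(\R)$ agree at both endpoints of $\lambda$. Then $g_-^{-1}g_+$ is
a translation along $\lambda$, possibly trivial, so its real powers are defined.
Let $u(z)$ be the hyperbolic sine of the signed distance from $z$ to $\lambda$,
and set
\[
\chi(z):=\begin{cases}0&\text{if }u(z)\le-1,\\
(1+u(z))/2&\text{if }|u(z)|\le1,\\
1&\text{if }u(z)\ge1.\end{cases}
\]
The \emph{shear} along $\lambda$ with \emph{sides} $g_-$ and $g_+$ is the map
\[
E(z):=g_-\bigl((g_-^{-1}g_+)^{\chi(z)}(z)\bigr).
\]
Its \emph{weight} is the translation length of $g_-^{-1}g_+$. The map $E$ is a
homeomorphism of $\Hy$, and it equals $g_\pm$ where $\pm u\ge1$. It does not
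change if we exchange the two sides of $\lambda$ and also exchange $g_-$ and
$g_+$. If $h,h'\in\PSL_2(\R)$, then $h'Eh$ is the shear along $h^{-1}(\lambda)$
with sides $h'g_\pm h$, and it has the same weight as $E$. An element of
$\PSL_2(\R)$ is a shear of weight zero along any geodesic.

Suppose that $\lambda$ is the vertical line over $x_0\in\R$ and that $g_\pm$ fix
$\infty$. Write $g_\pm(z)=x_0'+s_\pm(z-x_0)$, and take the right side of $\lambda$
to be positive. Then $u=(x-x_0)/y$, the weight is $w=|\log(s_+/s_-)|$, and
\[
E(z)=x_0'+s(z)(z-x_0),\qquad s:=s_-^{1-\chi}s_+^{\chi}.
\]
So $E$ is affine on each side of the \emph{cone} $\{|x-x_0|<y\}$. Inside the cone
we have $\chi=(1+\cot\theta)/2$, where $\theta=\arg(z-x_0)\in(\pi/4,3\pi/4)$.
Therefore $|\nabla\chi|\le1/|z-x_0|$, and almost everywhere
\begin{equation}\label{eq:shear}
\|DE(z)-s(z)I\|\le w\,s(z).
\end{equation}

We call $E$ a \emph{$(\delta,P)$-shear} if its weight is at most $\delta$ and both
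its sides belong to $\M_P$. This property is preserved by pre- and
post-composition with elements of $G$.

\section{Correcting one horoball}\label{sec:one}

In this section and the next, $0<\delta\le1/2$, $N:=\lceil8/\delta\rceil$, and
$P\ge N^3$ is an integer. We set
\[
R:=10P^2,\qquad Y_0:=P^{\,8+10/\delta}.
\]
For $\xi=p/q\in\Q$, let
\[
D(\xi):=\Bigl\{z\in\Hy\;\Big|\;|z-\xi|\le\frac1{q^2(R-2)}\Bigr\}.
\]
The goal of this section is the following proposition. Part (2) says that the
horoballs at $\infty$ get corrected, and part (3) will let us repeat the
correction at the other rational points.

\begin{prop}\label{prop:one}
There are absolute constants $\delta_0\in(0,1/2]$ and $C_1\ge1$ such that the
following holds when $\delta\le\delta_0$. Let $E$ be a $(\delta,P)$-shear along
the vertical line over a point $x_0\in[-2,2]$, whose sides fix $\infty$. Then
there is an $e^{C_1\delta}$-quasiconformal homeomorphism $\Phi$ of $\Hy$ such that:
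\begin{enumerate}
\item $\Phi=E$ on $\{|z|\le2R\}$;
\item $\Phi(B_Y(\infty))=B_Y(\infty)$ for every $Y\ge Y_0$;
\item for every $\xi\in\Q$ with $|\xi|\ge R$, the map $\Phi$ agrees on $D(\xi)$
with a $(\delta,P)$-shear along the vertical line over $\xi$.
\end{enumerate}
\end{prop}

We begin by choosing the slopes.

\begin{lemma}\label{lem:slopes}
Let $s_-,s_+\in[1/P,P]$ satisfy $|\log(s_+/s_-)|\le\delta$. There are numbers
$\sigma_1,\dots,\sigma_m$, with $\sigma_m=1$ and $m\le3+(4/\delta)\log P$, such
that:
\begin{enumerate}
\item each $\sigma_k$ equals $a/e$ for some positive integers $a,e$ with
$ae\le P$;
\item the numbers $|\log(\sigma_1/s_-)|$, $|\log(\sigma_1/s_+)|$ and
$|\log(\sigma_k/\sigma_{k-1})|$, for $2\le k\le m$, all lie in
$[\delta/8,\delta]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Sigma$ consist of the numbers $j/N$ with $j$ an integer in $[N,N^2]$, the
integers in $[N,P]$, and the reciprocals of all of these. Since $P\ge N^3$, every
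element of $\Sigma$ has the form required in (1). Consecutive elements have ratio
at most $1+1/N$. Hence $\log\Sigma$ meets every closed subinterval of
$[-\log P,\log P]$ of length $\delta/8$.

Take a closed subinterval of length $\delta$ containing $\log s_-$ and
$\log s_+$, and remove from it the open $\delta/8$-neighborhoods of these two
points. At most three intervals remain, of total length at least $\delta/2$. One
of them therefore contains a point of $\log\Sigma$, which we take as
$\log\sigma_1$.

The remaining terms are also chosen in $\Sigma$. If $|\log\sigma_1|<\delta/8$,
choose $\log\sigma_2\in[\delta/2,3\delta/4]$ and $\sigma_3=1$. Otherwise, as long
as $|\log\sigma_k|>\delta$, obtain $\log\sigma_{k+1}$ by moving towards $0$ by an
amount between $\delta/4$ and $\delta/2$. After at most $(4/\delta)\log P$ such
moves we have $|\log\sigma_k|\in[\delta/8,\delta]$, and we finish with
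$\sigma_{k+1}=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:one}]
Let $A_0^-$ and $A_0^+$ be the sides of $E$ on the left and on the right, and let
$s_-$ and $s_+$ be their slopes. Take $\sigma_1,\dots,\sigma_m$ from Lemma
\ref{lem:slopes}, and set $r_k:=10^{k+1}R$ for $0\le k\le m$. Since
$4\log10<10$ and $P\ge10$,
\begin{equation}\label{eq:rm}
2r_m=2\cdot10^{m+2}P^2\le2\cdot10^5\,P^{\,2+10/\delta}\le Y_0.
\end{equation}

\medskip\noindent\emph{Step 1: the boundary values.}
For each sign and for $k=1,\dots,m$ in turn, we choose a map
\[
A_k^\pm(z)=\sigma_kz+b_k^\pm,\qquad b_k^\pm\in\Z.
\]
By \eqref{eq:affine}, it belongs to $\M_P$. The slopes of $A_{k-1}^\pm$ and
$A_k^\pm$ are at least $1/P$ and their logarithms differ by at least $\delta/8$,
so the slopes differ by at least $\delta/(8P)$. Let $x_k^\pm$ be the real point
where the two maps agree. As $b_k^\pm$ ranges over $\Z$, this point ranges over an
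arithmetic progression with step at most $8P/\delta\le P^2$. We can thus arrange
that
\[
|x_k^\pm-(x_0\pm r_k)|\le P^2\le r_k/1000.
\]
We call the points $x_k^\pm$, $1\le k\le m$, the \emph{breakpoints}. They are
rational, with denominators at most $P^2$.

In Steps 2 and 3 we translate the domain and the range by real numbers, so that
$x_0=0$ and $A_0^\pm(0)=0$.

\medskip\noindent\emph{Step 2: the definition of $\Phi$.}
Let $T:=\{z\in\Hy\mid y\le|x|/5\}$, a union of two sectors. The cone at $x_k^\pm$
meets only the sector on the same side, and its intersection with that sector is
contained in $\{0.8\,r_k<|z|<1.3\,r_k\}$. In particular, these intersections are
pairwise disjoint. Define $\Psi\colon T\to\Hy$ as follows. On the cone at
$x_k^\pm$, it is the shear along the vertical line over $x_k^\pm$ whose side
facing $0$ is $A_{k-1}^\pm$ and whose other side is $A_k^\pm$. Between the cones
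at $x_k^\pm$ and $x_{k+1}^\pm$ it is $A_k^\pm$. Before the first cone it is
$A_0^\pm$, and after the last one it is $A_m^\pm$. The map $\Psi$ is continuous,
and $\Psi=E$ on $T\cap\{|z|\le r_0\}$.

Define $\sigma\colon[0,\infty)\to(0,\infty)$ by $\sigma=s_+$ on $[0,r_0]$,
$\sigma(r_k)=\sigma_k$ for $k\ge1$, and $\sigma=1$ on $[r_m,\infty)$, with
$\log\sigma$ an affine function of $\log r$ on each $[r_{k-1},r_k]$. Then
\begin{equation}\label{eq:sigma}
r\,|\sigma'(r)|\le\delta\,\sigma(r)
\end{equation}
wherever the derivative exists. Let $L(z):=\sigma(|z|)\,z$.

Choose a smooth function $\alpha\colon\Hy\to[0,1]$ of $|z|$, equal to $1$ for
$|z|\le r_0/2$ and to $0$ for $|z|\ge r_0$. Choose a smooth function
$\beta\colon\Hy\to[0,1]$ of $\arg z$, equal to $1$ for $y\le|x|/10$ and to $0$
outside $T$. We may assume that $|\nabla\alpha|$ and $|\nabla\beta|$ are
$O(1/|z|)$. Here and below, implied constants are absolute. Set
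\[
\Phi:=\beta\,\Psi+(1-\beta)\bigl(\alpha E+(1-\alpha)L\bigr).
\]
This is a convex combination of points of $\Hy$, so $\Phi(\Hy)\subset\Hy$.
Moreover $\Phi$ extends to a locally Lipschitz map of $\Hy\cup\R$ that sends $\R$
into $\R$.

\medskip\noindent\emph{Step 3: the dilatation.}
At a point $z\in T$, the slopes of the affine maps that define $\Psi(z)$ differ
from $\sigma(|z|)$ by a factor $e^{O(\delta)}$. The same is true for $E$ when
$|z|\le r_0$. Let $J$ be any one of the following three maps: $\Psi$ on $T$, $E$
on $\{|z|\le r_0\}$, or $L$ on $\Hy$. By \eqref{eq:shear} and \eqref{eq:sigma},
\[
\|DJ(z)-\sigma(|z|)I\|=O\bigl(\delta\,\sigma(|z|)\bigr)
\]
almost everywhere. All three maps tend to $0$ at $0$, and their domains are
star-shaped about $0$. By \eqref{eq:sigma} we have
$\sigma(t)\le\sigma(r)(r/t)^\delta$ for $0<t\le r$. Integrating along rays, and
using $\delta\le1/2$, we get
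\[
|J(z)-L(z)|=O\Bigl(\delta\int_0^{|z|}\sigma(t)\,dt\Bigr)
=O\bigl(\delta\,|z|\,\sigma(|z|)\bigr).
\]
Now write $\Phi=L+\beta(\Psi-L)+(1-\beta)\alpha(E-L)$ and differentiate. The last
two estimates give
\[
\|D\Phi(z)-\sigma(|z|)I\|=O\bigl(\delta\,\sigma(|z|)\bigr)
\]
almost everywhere. So, for suitable absolute constants $\delta_0$ and $C_1$, the
extension of $\Phi$ to $\C$ by reflection is $e^{C_1\delta}$-quasiregular.

For $|z|\ge2r_m$ we have $\alpha=0$ and $L(z)=z$, while $\Psi$ is a real
translation on each of the two sectors. Hence
\begin{equation}\label{eq:far}
\Phi(z)-z\ \text{ is real and bounded on }\{|z|\ge2r_m\}.
\end{equation}
It follows that $\Phi\colon\C\to\C$ is proper and has degree one. The entire
function in the factorization of $\Phi$ is therefore a polynomial of degree one,
and $\Phi$ is a homeomorphism of $\C$. It maps each of the two half-planes, and
the real line, into itself. So it restricts to an $e^{C_1\delta}$-quasiconformal
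homeomorphism of $\Hy$.

\medskip\noindent\emph{Step 4: the three properties.}
We return to the original coordinates. By construction, $\Phi=E$ on
$\{|z-x_0|\le r_0/2\}$. As $r_0/2=5R$, this gives (1). By \eqref{eq:rm} and
\eqref{eq:far}, $\Phi$ maps each horizontal line of height at least $Y_0$ onto
itself, which gives (2).

For (3), let $\xi=p/q$ with $|\xi|\ge R$, and let $\rho$ be the radius of
$D(\xi)$. On $D(\xi)$ we have $y\le1\le|x-x_0|/10$, so $\Phi=\Psi$ there. If $\xi$
is a breakpoint, then $D(\xi)$ meets no cone other than the one at $\xi$, and
$\Psi$ agrees on $D(\xi)$ with the corresponding shear. This is a
$(\delta,P)$-shear by Lemma \ref{lem:slopes}. If $\xi$ is not a breakpoint, the
bound on denominators gives
\[
|\xi-x_k^\pm|\ge\frac1{qP^2}\ge2\rho
\]
for every breakpoint. Thus $|x-x_k^\pm|\ge\rho\ge y$ on $D(\xi)$, and $D(\xi)$
misses all the cones. So $\Psi$ agrees on $D(\xi)$ with one of the maps
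$A_k^\pm$, which is a $(\delta,P)$-shear of weight zero.
\end{proof}

\section{Correcting all horoballs}\label{sec:all}

In this section we prove Theorem \ref{thm:flex}. We will apply Proposition
\ref{prop:one} once at each point of $\Qh$, in order of the distance from $i$ to
the corresponding horoball.

\subsection{The order of the corrections}

For $\xi\in\Qh$, let $h(\xi):=\im\gamma(i)$, where $\gamma$ is a chart at $\xi$.
Thus $h(\infty)=1$ and $h(p/q)=1/(p^2+q^2)$. Enumerate
$\Qh=\{\xi_1,\xi_2,\dots\}$ so that $h(\xi_n)$ is non-increasing, and note that
$h(\xi_n)\to0$. For each $n$, choose a chart $\gamma_n$ at $\xi_n$ with
$|\re\gamma_n(i)|\le1$. The correction at $\xi_n$ will take place in the
hyperbolic half-plane
\[
\Delta_n:=\gamma_n^{-1}\{z\in\Hy\mid|z|\ge R\}.
\]

\begin{lemma}\label{lem:order}
For every $n$ we have $d(i,\Delta_n)\ge\log\bigl((R-1)/h(\xi_n)\bigr)$. Moreover,
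if $l<n$, then:
\begin{enumerate}
\item $\gamma_n(\xi_l)\in[-2,2]$;
\item $B_1(\xi_l)\cap\Delta_n=\emptyset$;
\item $\gamma_l(\Delta_n)\subset D(\gamma_l(\xi_n))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z_0:=\gamma_n(i)$. The set $\gamma_n(\Delta_n)$ is contained in
$\{|z-\re z_0|\ge R-1\}$, whose distance from $z_0$ is
$\log((R-1)/\im z_0)$. This proves the first statement.

Write $\gamma_n(\xi_l)=p/q$. Since $\gamma_l\gamma_n^{-1}$ is a chart at $p/q$,
\eqref{eq:chart} gives
\[
h(\xi_n)\le h(\xi_l)=\frac{h(\xi_n)}{q^2|z_0-p/q|^2}.
\]
Hence $|z_0-p/q|\le1$, and (1) follows. The set $\gamma_n(B_1(\xi_l))$ is a disk
of diameter at most $1$ tangent to $\R$ at $p/q$. It lies in $\{|z|\le3\}$, which
gives (2).

For (3), let $\xi:=\gamma_l(\xi_n)$. Then $\gamma:=\gamma_n\gamma_l^{-1}$ is a
chart at $\xi$, and $\gamma(\infty)=\gamma_n(\xi_l)\in[-2,2]$. If
$z\in\gamma_l(\Delta_n)$, then $|\gamma(z)-\gamma(\infty)|\ge R-2$. By the second
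identity in \eqref{eq:chart}, $z\in D(\xi)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:flex}}

Given $1<K\le2$, set $\delta:=(\delta_0/C_1)\log K$. Then $\delta\le\delta_0$ and
$e^{C_1\delta}\le K$. There is an absolute constant $C_0$ such that
$8+10/\delta\le C_0/\log K$. So it is enough to prove the theorem for all
$P\ge N^3$ and all $Y\ge Y_0$.

We construct $K$-quasiconformal homeomorphisms $f_0=c,f_1,f_2,\dots$ of $\Hy$, and
points $\eta_1,\eta_2,\dots$ of $\Qh$, with the following properties:
\begin{enumerate}
\item[(a)] if $n\ge1$, then $f_n=f_{n-1}$ outside $\Delta_n$;
\item[(b)] if $l\le n$ and $Y\ge Y_0$, then $f_n(B_Y(\xi_l))=B_Y(\eta_l)$;
\item[(c)] if $l>n$, then $f_n$ agrees on $\Delta_l$ with a $(\delta,P)$-shear
along a geodesic joining $\xi_l$ to a point of $\gamma_l^{-1}([-2,2])$.
\end{enumerate}
For $n=0$ only (c) has to be checked, and it holds because $c\in\M_P$ is a shear
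of weight zero along every geodesic.

Suppose that $f_{n-1}$ has been constructed. By (c), it agrees on $\Delta_n$ with
a $(\delta,P)$-shear $E'$. The two sides of $E'$ send $\xi_n$ to the same point
$\eta_n\in\Qh$. Let $\gamma'$ be a chart at $\eta_n$. Then
$E:=\gamma'E'\gamma_n^{-1}$ satisfies the hypotheses of Proposition
\ref{prop:one}. Let $\Phi$ be the resulting map, and define
\[
f_n:=\begin{cases}
(\gamma')^{-1}\Phi\,\gamma_n&\text{on }\Delta_n,\\
f_{n-1}&\text{on }\Hy\ssm\Delta_n.
\end{cases}
\]
The homeomorphisms $\Phi$ and $E$ agree on $\{|z|\le2R\}$. Hence
$f_n(\Delta_n)=f_{n-1}(\Delta_n)$, and
\begin{equation}\label{eq:agree}
f_n=f_{n-1}\quad\text{on }\gamma_n^{-1}\{|z|\le2R\}.
\end{equation}
So $f_n$ is a homeomorphism of $\Hy$. Near each point it coincides with $f_{n-1}$
or with $(\gamma')^{-1}\Phi\gamma_n$, so it is $K$-quasiconformal. Since we replace
the map on $\Delta_n$ instead of composing with it, the dilatation does not
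accumulate.

Property (a) is clear. For $l<n$, property (b) is inherited from $f_{n-1}$, by
Lemma \ref{lem:order}(2). For $l=n$ it follows from Proposition
\ref{prop:one}(2), because $Y_0\ge R$ and so $B_Y(\xi_n)\subset\Delta_n$.

To check (c), let $l>n$ and $\xi:=\gamma_n(\xi_l)$. By Lemma \ref{lem:order}(3),
$\gamma_n(\Delta_l)\subset D(\xi)$. If $|\xi|\le R+1$, then
$D(\xi)\subset\{|z|\le2R\}$. By \eqref{eq:agree}, $f_n=f_{n-1}$ on $\Delta_l$, and
(c) is inherited. If $|\xi|>R+1$, then $\Delta_l\subset\Delta_n$. By Proposition
\ref{prop:one}(3), $f_n$ agrees on $\Delta_l$ with a $(\delta,P)$-shear along the
geodesic joining $\xi_l$ to $\xi_n$. Since $\gamma_l(\xi_n)\in[-2,2]$ by Lemma
\ref{lem:order}(1), this proves (c) and completes the induction.

By Lemma \ref{lem:order}, each compact subset of $\Hy$ meets only finitely many
$\Delta_n$, and the disk of radius $\log P$ about $i$ meets none of them. So the
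sequence $f_n$ is eventually constant on each compact set. Its limit $f$ is a
$K$-quasiconformal homeomorphism of $\Hy$ that equals $c$ on this disk. Fix
$Y\ge Y_0$. By (a) and Lemma \ref{lem:order}(2), $f=f_l$ on $B_Y(\xi_l)$, so
\[
f(B_Y(\xi_l))=B_Y(\eta_l)\qquad\text{for every }l.
\]

It remains to show that every $\eta\in\Qh$ is one of the $\eta_l$. If some $\eta$
is not, then $B_Y(\eta)$ is disjoint from all the $B_Y(\eta_l)$, so
$f^{-1}(B_Y(\eta))\subset W_Y$. The horoball $B_Y(\eta)$ contains hyperbolic disks
of arbitrarily large radius. By \eqref{eq:qi}, so does its preimage. This is
impossible, since every point of $\Hy$ is within $\log(2Y)$ of $\Hy\ssm W_Y$.
Therefore $f$ permutes the horoballs $B_Y(\xi)$, and $f(W_Y)=W_Y$. \qed

\section{Homogeneity in measure}\label{sec:main}

The goal of this section is to prove Theorem \ref{thm:main} and Proposition
\ref{prop:higher}. We first describe the surfaces and locate most of their area.
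We then use Theorem \ref{thm:flex} to move points around in that part.

\subsection{The surfaces}

Let $\Gamma(2)<G$ be the principal congruence subgroup of level two. It is free of
rank two, and $\Hy/\Gamma(2)$ is a sphere with three cusps, each of width $2$. For
$Y>1$, the quotient $W_Y/\Gamma(2)$ is a compact bordered Riemann surface
homeomorphic to a pair of pants. By uniformization, there are a Fuchsian Schottky
group $F_Y$ of rank two, with limit set a Cantor set $\Lambda_Y\subset\Rh$, and a
homeomorphism
\[
\varphi\colon W_Y\to(\Hy\cup\Rh)\ssm\Lambda_Y
\]
that is conformal in the interior and conjugates $\Gamma(2)$ to $F_Y$. Set
\[
X_Y:=\Ch\ssm\Lambda_Y,\qquad S_Y:=X_Y/F_Y.
\]
Then $S_Y$ is the double of $W_Y/\Gamma(2)$. It is a closed surface of genus two,
so its hyperbolic area is $4\pi$.

For $1<H<Y$, let $V_H\subset X_Y$ be the union of the image under $\varphi$ of the
interior of $W_H$ and of the complex conjugate of this image. This is an open
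$F_Y$-invariant set, and we let $U_H:=V_H/F_Y\subset S_Y$.

\begin{lemma}\label{lem:area}
We have $\area(S_Y\ssm U_H)\le\dfrac{3}{H-1}\area(S_Y)$.
\end{lemma}

\begin{proof}
At each of the three cusps, the double of $\{1<y\le Y\}/2\Z$ is an annulus embedded
in $S_Y$, conformally equivalent to
\[
A:=\{1<y<2Y-1\}/2\Z.
\]
The set $S_Y\ssm U_H$ is the union of the three subannuli $\{H\le y\le2Y-H\}$. By
the Schwarz lemma, the hyperbolic metric of $S_Y$ is bounded on $A$ by the
hyperbolic metric of $A$. With $\ell=2Y-2$, the latter has density
\[
\frac{\pi/\ell}{\sin(\pi(y-1)/\ell)}\le\frac{\pi}{2(y-1)}
\qquad\text{for }1<y\le Y,
\]
and it is symmetric about $y=Y$. So each subannulus has area at most
\[
2\cdot2\int_H^\infty\frac{\pi^2}{4(y-1)^2}\,dy=\frac{\pi^2}{H-1}.
\]
The lemma follows, since $3\pi^2<3\cdot4\pi$.
\end{proof}

\begin{lemma}\label{lem:extend}
Let $f$ be a $K$-quasiconformal homeomorphism of $\Hy$ with $f(W_Y)=W_Y$. Then
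$\varphi f\varphi^{-1}$ extends to a $K$-quasiconformal homeomorphism of $\Ch$
preserving $\Lambda_Y$. Moreover, there is a M\"obius map that preserves
$\Lambda_Y$ and every $V_H$, and exchanges the upper and lower half-planes.
\end{lemma}

\begin{proof}
The map $\varphi f\varphi^{-1}$ is a homeomorphism of
$(\Hy\cup\Rh)\ssm\Lambda_Y$ and is $K$-quasiconformal on $\Hy$. Its extension by
reflection preserves $\Rh\ssm\Lambda_Y$, and hence $\Lambda_Y$. In the same way,
$z\mapsto-\bar z$ induces an anticonformal map of $\Ch$ that preserves $\Hy$,
$\Lambda_Y$ and every $V_H$. Its composition with complex conjugation is the
required M\"obius map.
\end{proof}

\subsection{Proof of the main theorem}

Theorem \ref{thm:main} follows from the next statement by letting $Y\to\infty$.

\begin{thm}\label{thm:quant}
There is a constant $c_0>0$ with the following property. Let $1<K\le2$, and let
$Y$ be sufficiently large in terms of $K$. Then there is an open set
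$U\subset S_Y$ with
\[
\area(S_Y\ssm U)\le Y^{-c_0\log K}\area(S_Y)
\]
such that, for any two points of $X_Y$ lying over $U$, some $K$-quasiconformal
homeomorphism of $\Ch$ preserves $\Lambda_Y$ and sends the first point to the
second.
\end{thm}

\begin{proof}
Let $K_1:=K^{1/4}$, and fix an integer $M>2$ with $(M+2)/(M-2)\le K_1$. Set
\[
P:=\bigl\lfloor Y^{(\log K_1)/C_0}\bigr\rfloor,\qquad H:=\frac{P}{2M^2},
\qquad U:=U_H,
\]
where $C_0\ge1$ is the constant of Theorem \ref{thm:flex}. For large $Y$ we have
$2\le H\le Y-1$, and Theorem \ref{thm:flex} applies to $K_1$, $P$ and $Y$. By Lemma
\ref{lem:area}, the area estimate holds with $c_0=1/(8C_0)$ once $Y$ is large
enough.

\medskip\noindent\textbf{Claim.} For every $z\in W_H$ there is a
$K_1^2$-quasiconformal homeomorphism of $\Hy$ that preserves $W_Y$ and sends $i$
to $z$.

\medskip
Since $G$ preserves $W_Y$ and $W_H$, we may assume that $z=x+iy$ with
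$\sqrt3/2\le y\le H$. Let $a$ and $b$ be integers nearest to $My$ and $Mx$, and let
$c(\zeta):=(a\zeta+b)/M$. Then $|c(i)-z|\le1/M$ and
\[
1\le aM\le(MH+1)M\le P,
\]
so $c\in\M_P$. Theorem \ref{thm:flex} gives a $K_1$-quasiconformal homeomorphism
$f$ of $\Hy$ with $f(W_Y)=W_Y$ and $f(i)=c(i)$.

Now define
\[
g(\zeta):=\zeta+\max\{0,\,1-2|\zeta-z|\}\,\bigl(c(i)-z\bigr).
\]
The map $g-\mathrm{id}$ is $(2/M)$-Lipschitz, so $g$ is a $K_1$-quasiconformal
homeomorphism of $\C$. It sends $z$ to $c(i)$ and is the identity outside the
Euclidean disk of radius $1/2$ about $z$. This disk lies in the strip
$\{1/3<\im\zeta<Y\}$, which is contained in $W_Y$ because $Y\ge3$. Hence $g$
preserves $\Hy$ and $W_Y$, and $g^{-1}f$ proves the claim.

\medskip
By the claim and Lemma \ref{lem:extend}, every point of $V_H$ is the image of
$\varphi(i)$ under a $K_1^2$-quasiconformal homeomorphism of $\Ch$ preserving
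$\Lambda_Y$. Given two points of $V_H$, compose one such map with the inverse of
the other. The result has dilatation at most $K_1^4=K$.
\end{proof}

\subsection{Higher dimensions}

The proof of Proposition \ref{prop:higher} follows that of the gap theorem in
\cite{BCMT}, with volume in place of diameter. We use three known results, for
$n\ge3$.
\begin{itemize}
\item If the injectivity radius of a hyperbolic $n$-manifold is bounded above, then
every quasiconformal self-homeomorphism is homotopic to an orientation-preserving
isometry (McMullen \cite[Theorem 2.10]{McM}; see also \cite[Section 3]{BCT}).
\item There is a function $\psi_n$, with $\psi_n(K)\to0$ as $K\to1$, such that a
$K$-quasiconformal homeomorphism of $\Hy^n$ extending to the identity on the sphere
at infinity moves every point by at most $\psi_n(K)$ \cite[Lemma 4.1]{BCMT}.
\item The volumes of closed hyperbolic $n$-orbifolds have a positive lower bound
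$v_n$ (Kazhdan and Margulis \cite{KaM}).
\end{itemize}

\begin{proof}[Proof of Proposition \ref{prop:higher}]
Suppose that the regular cover $X\to S$ is $K$-homogeneous on a set of density
$\kappa$, with $X\ne\Hy^n$, and let $U\subset S$ be as in the definition. The group
$\pi_1(X)$ is a nontrivial normal subgroup of a cocompact lattice. So its limit set
is the whole sphere, and the injectivity radius of $X$ is bounded above. It follows
that the group $\Theta$ of orientation-preserving isometries of $X$ acts properly
discontinuously, and that $S\to X/\Theta$ is a finite orbifold covering.

Fix $x\in X$ over $U$. If $y$ also lies over $U$, then $y=f(x)$ for some
$K$-quasiconformal homeomorphism $f$, and $f$ is homotopic to some
$\theta\in\Theta$. A suitable lift of $\theta^{-1}f$ commutes with $\pi_1(X)$, so it
is the identity on the limit set. Hence $d(y,\theta(x))\le\psi_n(K)$. This shows
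that the image of $U$ in $X/\Theta$ lies in a ball of radius $\psi_n(K)$. Writing
$\omega_n(r)$ for the volume of a ball of radius $r$ in $\Hy^n$, we obtain
\[
\kappa\le\frac{\vol(U)}{\vol(S)}
\le\frac{\omega_n(\psi_n(K))}{\vol(X/\Theta)}
\le\frac{\omega_n(\psi_n(K))}{v_n}.
\]
The right-hand side tends to $0$ as $K\to1$, which proves the proposition.
\end{proof}

\subsection{Other covers}

Neither the genus of the base nor planarity is essential in Theorem
\ref{thm:main}. Replacing $F_Y$ by a subgroup of index $g-1$ exhibits $X_Y$ as a
regular cover of a closed surface of any genus $g\ge2$, and the density is
unchanged. Next, let $X'\to X_Y$ be the cover associated to a nontrivial
characteristic subgroup of $\pi_1(X_Y)$, for instance the commutator subgroup. Then
$X'$ is a regular cover of $S_Y$. Every homeomorphism of $X_Y$ lifts to $X'$ with
the same dilatation, and the deck group of $X'\to X_Y$ acts conformally and is
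transitive on fibers. So the $K$-quasiconformal homeomorphisms of $X'$ are
transitive on the preimage of the set $U$ of Theorem \ref{thm:quant}.

\end{document}
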